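\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\Mon}{\mathcal M_2^{\mathrm{on}}}
\newcommand{\Moff}{\mathcal M_2^{\mathrm{off}}}
\newcommand{\ddt}{\tfrac{d}{dt}}
\newcommand{\tint}{{\textstyle\int}}

\title{When joining reaction networks preserves identifiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

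\begin{document}

\begin{abstract}
Large biological models are often assembled by letting the outflow of one reaction network feed another. Gross, Harrington, Meshkat, and Shiu showed that such a one-way flow preserves identifiability, in an extended sense, when the upstream network is observable. They asked whether the extended sense agrees with the usual one. We show that it does not. We then determine exactly which upstream networks satisfy their theorem for local identifiability in the usual sense, in both of its scenarios and under a weaker observability hypothesis. The criteria concern the polynomial integral identities satisfied by the connecting flux. For monomolecular networks we obtain a criterion by vertex-disjoint paths, which also settles global identifiability. The proofs combine differential algebra, iterated integrals, and a scaling symmetry of mass-action kinetics.
\end{abstract}

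\maketitle

\section{Introduction}

A drug is converted into a metabolite, which then has kinetics of its own. One signaling pathway releases a molecule that drives a second. In such systems material passes from one reaction network to another and nothing passes back. The two parts are often modeled separately, and one would like to analyze them separately too. Here we consider \emph{structural identifiability} \citep{BA}, which asks whether the rate constants can be recovered from noise-free data. If both parts are identifiable, is the whole?

\citet[Proposition~6]{MSE} treated this question for strongly connected linear compartmental models, and \citet{GHMS} treated it for all mass-action networks. The main theorem of the latter paper (Theorem~3.17) gives a positive answer when the upstream model is algebraically observable. It covers two ways of joining: the flux from upstream either replaces inputs of the downstream model (Scenario~1) or is added to that model (Scenario~2). Its monomolecular version is listed among the known sources of identifiable models in the survey of \citet{survey}. The conclusion, however, uses an extended definition of identifiability, in which a known flux may be treated as a controlled input. The authors ask whether this extension changes the notion \citep[Question~3.5]{GHMS}.

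It does, because a known flux may vary too little to serve as an input. Example~\ref{ex:five} joins two globally identifiable, strongly connected models and obtains an unidentifiable model with five compartments. The problem is therefore to find out when joining preserves identifiability in the usual sense.

Our main result, Theorem~\ref{thm:main}, solves this problem for local identifiability. Consider a locally identifiable upstream model whose outgoing flux is observable; its other states need not be. In Scenario~1, all of its joins with locally identifiable models are locally identifiable if and only if the flux satisfies no polynomial integral identity. In Scenario~2, the same holds if and only if no such identity forbids switching the flux off. Both networks may have any molecularity, and the upstream one need not have inputs. For instance, a single logistic curve suffices to drive every locally identifiable network through one of its inputs (Example~\ref{ex:logistic}).

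We also show that identifiability always passes from a Scenario~1 join to its downstream part (Theorem~\ref{thm:global}). For monomolecular networks we give graph-theoretic answers, both local and global (Theorem~\ref{thm:mono}). Finally, we show that the main theorem becomes false if ``locally'' is replaced by ``globally'' or if observability is dropped, and we give sufficient conditions in both of those settings.

Section~\ref{sec:background} fixes definitions, and Section~\ref{sec:identities} introduces integral identities. The results on identifiability are in Section~\ref{sec:iden}, and open questions are in Section~\ref{sec:discussion}. The appendix constructs the networks that prove our conditions necessary.

\section{Background}\label{sec:background}

\subsection{Reaction networks and models}
A \emph{reaction network} $N$ has finitely many species $X_i$ and reactions $y\to y'$, where $y$ and $y'$ are nonnegative integer combinations of species. A \emph{model} $\M$ is a network together with a nonempty set of \emph{output} species. As in \citet{GHMS}, the rate $u_i(t)$ of each inflow $0\to X_i$ is an \emph{input}, and every other reaction has its own unknown rate constant. The mass-action ODEs are
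\[
x'~=~\sum_{y\to y'\text{ not an inflow}}\kappa_{y\to y'}\,x^y\,(y'-y)~+~\sum_{0\to X_i}u_i\,\mathbf e_i~.
\]
We often specify a network by its ODEs. A term $\kappa x^y$ in $x_i'$ then stands for the reaction $y\to y+X_i$, and a term $-\kappa x_i$ for the outflow $X_i\to0$. A network is \emph{monomolecular} if each side of each reaction is a single species or $0$.

\subsection{Identifiability}
Fix a number $m\ge1$ of experiments. They share the rate constants and have independent initial states and inputs. Let $F$ be the field of rational functions over $\C$ in the rate constants and in $m$ copies of the indeterminates $x,u,u',u'',\dots$. The ODEs make $F$ a differential field. The \emph{data field} $D\subseteq F$ is generated over $\C$ by the inputs and outputs of all experiments and their derivatives. We suppress the index of the experiment.

\begin{definition}\label{def:iden}
A model is \emph{globally identifiable} if every rate constant lies in $D$. It is \emph{locally identifiable} if every rate constant is algebraic over $D$, and \emph{unidentifiable} if it is not locally identifiable.
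\end{definition}

For $m=1$ this is the standard algebraic form of identifiability \citep[Proposition~3.4]{HOPY}. Identifiability for some $m$ is the property tested by the coefficients of the input-output equations \citep[Section~4]{OPPS}. Our results hold for each $m$. In every negative result the parts are identifiable with $m=1$ and the conclusion fails for all $m$. Thus both notions are covered.

A \emph{hidden variation} is a derivation of $F$ that vanishes on $D$. In characteristic zero, an element of $F$ is algebraic over $D$ if and only if every hidden variation kills it. Differentiating a one-parameter family of solutions with the same inputs and outputs gives a hidden variation.

For $q\in F$, put $q(t)=\sum_n q^{(n)}t^n/n!\in F[[t]]$. The map $q\mapsto q(t)$ is an injective ring homomorphism that turns $'$ into $d/dt$. Thus $x(t)$ is the formal solution with initial state $x$. Hidden variations act on such series coefficientwise.

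The next lemma is a form of a result of \citet{WS}; see also \citet{DPR}.

\begin{lemma}\label{lem:probe}
If $X_i$ has an input, then $D$ is closed under $\partial/\partial x_i$. Hence $D$ is closed under the derivation $q\mapsto q'-\sum u_i\,\partial q/\partial x_i$, where the sum is over any set of inputs.
\end{lemma}

\begin{proof}
The field $F$ is finitely generated over the field generated by the inputs and their derivatives, and therefore so is $D$. It follows that $\partial/\partial u_i^{(n)}$ preserves $D$ for large $n$. The commutator of $\partial/\partial u_i^{(n)}$ with $'$ is $\partial/\partial u_i^{(n-1)}$ if $n\ge1$, and is $\partial/\partial x_i$ if $n=0$. Now use downward induction on $n$.
\end{proof}

\subsection{Combining networks}
An \emph{upstream model} is a model $\M_1$ with a chosen nonempty set of outflows $X_i\to0$ ($i\in\mathfrak I$) and a surjection $\phi:\mathfrak I\to\{1,\dots,k\}$. Write $\alpha$ for its rate constants, among which $\beta_i$ is that of $X_i\to0$. Its \emph{flux} is $w=(w_1,\dots,w_k)$, where
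\[
w_j~=~\sum_{\phi(i)=j}\beta_ix_i~.
\]
A \emph{downstream model} is a model $\M_2$, on other species, with $k$ distinct \emph{target} species $T_1,\dots,T_k$. Write $\gamma$ for its rate constants and $\xi$ for its concentrations, with the targets listed first.

\begin{definition}[{\citealp[Definition~3.16]{GHMS}}]
The \emph{join} of $\M_1$ and $\M_2$ is their union, with each chosen outflow $X_i\to0$ replaced by $X_i\to T_{\phi(i)}$. All outputs are kept. In \emph{Scenario~1}, every target has an inflow in $\M_2$, and these inflows are deleted. In \emph{Scenario~2}, no reaction of $\M_2$ is deleted.
\end{definition}

The ODEs of the join are those of $\M_1$, together with
\begin{equation}\label{eq:down}
\xi'~=~g(\xi,\gamma,v)+\sum_{j=1}^k w_j\mathbf e_j~,
\end{equation}
where $v$ denotes the remaining downstream inputs. Let $\Mon$ be the system \eqref{eq:down} with the $w_j$ regarded as independent inputs, and let $\Moff$ be the system with $w=0$. Then $\M_2=\Mon$ in Scenario~1, and $\M_2=\Moff$ in Scenario~2.

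\begin{definition}
The flux is \emph{observable} (respectively, \emph{rationally observable}) if each $w_j$ is algebraic over (respectively, lies in) the field generated by $\alpha$ and the data of one experiment on $\M_1$. The flux is \emph{free} if the $w_j$ are differentially independent over $\C$, that is, if all $w_j^{(n)}$ are algebraically independent.
\end{definition}

An algebraically observable model has observable flux.

\begin{remark}
Scenarios~3 and~4 of \citet{GHMS} add reactions $X_i\to T_{\phi(i)}$ without deleting outflows. When these $X_i$ have no outflows, they are Scenarios~2 and~1 for the upstream model in which the outflows $X_i\to0$ have been added.
\end{remark}

\section{Integral identities}\label{sec:identities}

\subsection{Setup}
Let $K$ be a field containing $\C$, and let $\int$ denote integration from $0$ in $K[[t]]$. A \emph{word} is a sequence $\ba=(a_0,\dots,a_r)$ of multi-indices $a_i\in\N^k$, with $r\ge0$. Its \emph{weight} is $\|\ba\|=r+\sum_i|a_i|$. There are finitely many words of each weight. For $W\in K[[t]]^k$, define the nested integral
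\[
S_\ba(W)~=~W^{a_0}\int W^{a_1}\int\cdots\int W^{a_r}~.
\]

Let $\A_K$ be the $K$-vector space with one basis element $[\ba]$ for each word. Define
\[
[a_0,\dots,a_r]\,[b_0,\dots,b_s]=\sum_H[a_0+b_0,H]~,\qquad \tint[\ba]=[0,\ba]~,
\]
where $H$ runs over the shuffles of $(a_1,\dots,a_r)$ and $(b_1,\dots,b_s)$, with multiplicity. The unit is $1=[0]$. This is the free commutative Rota--Baxter algebra of weight zero on the generators $[\mathbf e_1],\dots,[\mathbf e_k]$ \citep{GK}. That is, these generators may be sent to arbitrary elements of any commutative $K$-algebra with a linear operator $\int$ satisfying $(\int f)(\int g)=\int(f\int g)+\int(g\int f)$, and this choice extends uniquely to an algebra homomorphism commuting with $\int$. In particular, $[\ba]\mapsto S_\ba(W)$ defines such a homomorphism, which we write as $\rho\mapsto\rho(W)$.

Define a linear map $\Delta:\A_K\to\A_K$ by
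\[
\Delta[a_0]=0~,\qquad \Delta[a_0,a_1,a_2,\dots,a_r]=[a_0+a_1,a_2,\dots,a_r]~.
\]
Then $\Delta\int$ is the identity. Sorting shuffles by their first letter shows that $\Delta$ is a derivation. By the product rule, for each $\rho$ there are $\rho_j\in\A_K$ with
\begin{equation}\label{eq:Delta}
\ddt\,\rho(W)~=~(\Delta\rho)(W)+\sum_j W_j'\,\rho_j(W)~.
\end{equation}
So $\Delta$ is the time derivative during a period in which $W$ is held constant.

\begin{definition}\label{def:exciting}
Given an upstream model, let $K$ be its field $F$, and let $W=\int w(t)$ be the cumulative flux of one experiment. The ideal of \emph{integral identities} is
\[
I~=~\{\rho\in\A_K\mid\rho(W)=0\}~.
\]
The flux is \emph{exciting} if $I=0$. It is \emph{interruptible} if there are no $\rho\in I$ and $n\ge0$ with $\Delta^n\rho=1$.
\end{definition}

Thus a flux fails to be interruptible when differentiating one of its identities and then setting the flux to zero gives $1=0$. An exciting flux is interruptible. Both conditions are statements of linear algebra that are unaffected by enlarging $K$, so they do not depend on $m$ or on the experiment.

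\subsection{Tests and examples}
The next lemma is a special case of the independence criterion of \citet{DDMS}. We include the short proof.

\begin{lemma}\label{lem:indep}
Let $W\in K[[t]]^k$, and let $E\subseteq K((t))$ be a subfield that contains $K$ and the $W_j$ and is closed under $d/dt$. Suppose that $Q=0$ is the only polynomial over $K$ for which $Q(W)$ is the derivative of an element of $E$. Then the $S_\ba(W)$ are linearly independent over $K$. This applies whenever the $W_j$ are differentially independent over $\C$.
\end{lemma}

\begin{proof}
For a possibly empty sequence $H$ of multi-indices, put $Z_H=S_{(0,H)}(W)$, so that $Z_{(a,H)}'=W^aZ_H$. Suppose that $\sum q_HZ_H=0$ is a nontrivial relation over $E$. Choose it with the greatest length $r$ of a sequence minimal, then with the fewest terms of length $r$, and scale one of those terms to have coefficient $1$. Clearly $r\ge1$. The derivative
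\[
\sum_H\Big(q_H'+\sum_aq_{(a,H)}W^a\Big)Z_H~=~0
\]
has fewer terms of length $r$, so all of its coefficients vanish. Hence $q_H\in K$ when $H$ has length $r$, and $\sum_aq_{(a,H)}W^a=-q_H'$ when $H$ has length $r-1$. This contradicts the hypothesis. So the $Z_H$ are independent over $E$. The monomials $W^{a_0}$ are independent over $K$, again by the hypothesis, and the first claim follows.

If the $W_j$ are differentially independent over $\C$, they remain so over $K$, because constants are differentially algebraic. Let $E$ be generated over $K$ by the $W_j$ and their derivatives. The derivative of any element of $E\setminus K$ involves a proper derivative of some $W_j$, so the hypothesis holds.
\end{proof}

\begin{lemma}\label{lem:tests}
The flux is exciting in each of the following cases:
\begin{enumerate}
\item it is free, as happens when $k=1$ and some derivative of $w$ involves an input;
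\item the $S_\ba(W)$ are linearly independent over $\C$ along one solution of $\M_1$, for one choice of complex rate constants and inputs in $\C[[t]]$.
\end{enumerate}
\end{lemma}

\begin{proof}
A free flux is exciting by Lemma~\ref{lem:indep}. If $k=1$ and $w^{(n)}$ involves an input, then each later derivative involves a higher derivative of an input, so $w$ is free. For (2), the Taylor coefficients of the $S_\ba(W)$ are polynomials in the indeterminates of $K$. Independence of finitely many $S_\ba(W)$ means that some minor of their coefficient matrix is nonzero, and this follows from its being nonzero at one point.
\end{proof}

\begin{example}[An exciting flux with no inputs]\label{ex:logistic}
Consider $\{X\to2X+Y,~2X\to X,~X\to0\}$, with both species as outputs. The ODEs are $x'=(\kappa_1-\beta)x-\kappa_2x^2$ and $y'=\kappa_1x$. The model is globally identifiable, since $\kappa_1=y'/x$ and $\kappa_2=-(x'/x)'/x'$. Its flux $w=\beta x$ is not free, but it is exciting.

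To see this, take $\kappa_1=2$, $\kappa_2=\beta=1$, and $x=s/(1+s)$, where $s=e^t$. Then $W=\log\frac{1+s}2$. Suppose that $\Phi\in\C(s,W)$ satisfies $d\Phi=Q(W)\,ds/s$. After $n$ turns around $s=-1$, the function $W$ is holomorphic at $s=0$ with value $2\pi in-\log2$, and $\Phi$ is meromorphic there. Taking residues gives $Q(2\pi in-\log2)=0$ for all $n$, so $Q=0$. Now apply Lemmas~\ref{lem:indep} and~\ref{lem:tests}.
\end{example}

\begin{example}[A flux that is not interruptible]\label{ex:const}
Consider the globally identifiable model $x_1'=0$, $x_2'=\kappa x_1-\beta x_2$, with both species as outputs and $w=\beta x_2$. Integrating $w'+\beta w=\beta\kappa x_1$ twice gives the identity
\[
\rho~=~[1]+\beta\,[0,1]-w\,[0,0]-\beta\kappa x_1\,[0,0,0]~.
\]
Here $\Delta^2\rho=-\beta\kappa x_1$ is a nonzero element of $K$, so the flux is not interruptible.
\end{example}

\section{Identifiability}\label{sec:iden}

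\subsection{Prior results}
Theorem~3.17 of \citet{GHMS} states the following. If $\M_1$ is algebraically observable and $\M_1$ and $\M_2$ are identifiable, then their join via Scenario~1 or~2 is identifiable in the extended sense of their Definition~3.4. The next example shows that this sense is strictly weaker than the usual one, which answers their Question~3.5. Both parts are strongly connected, so the example also lies in the setting of \citet[Proposition~6]{MSE}.

\begin{example}\label{ex:five}
Write $a_{ji}$ for the rate constant of $X_i\to X_j$. Let $\M_1$ consist of $X_1\rightleftarrows X_2$, an inflow at $X_1$, and outflows and outputs at both species. Let $\M_2$ consist of
\[
X_3\rightleftarrows X_4\rightleftarrows X_5~,\qquad X_3\to X_5~,
\]
with inflows and outflows at $X_3$ and $X_4$, and with output $X_3$.

Both models are globally identifiable, by Lemma~\ref{lem:probe}. For $\M_1$, apply $\partial/\partial x_1$ to $x_1'$ and $x_2'$ and then solve for the coefficients of $x_2$. For $\M_2$, apply $\partial/\partial x_3$ and $\partial/\partial x_4$ three times. From $x_3'$ we obtain its two coefficients and then $x_4$. From $x_4'$ we obtain two more coefficients and $a_{45}x_5$. From $(a_{45}x_5)'$ we obtain $a_{45}a_{53}$, $a_{45}a_{54}$, and then $a_{45}$.

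Join the models via Scenario~1, by $X_1\to X_4$ and $X_2\to X_3$. Cramer's rule gives
\[
p(\ddt)\,x_3~=~\beta_2\,q(\ddt)\,x_2+\beta_1a_{34}\,(x_1'+a_{45}x_1)~,
\]
with $p$ a monic cubic and $q$ a quadratic. Since $a_{21}x_1=x_2'+(a_{12}+\beta_2)x_2$, this takes the form
\[
x_3'''+c_1x_3''+c_2x_3'+c_3x_3~=~c_4x_2''+c_5x_2'+c_6x_2~.
\]
This equation and the two ODEs of $\M_1$ have ten unknown coefficients, while the join has eleven rate constants. Over the inputs and their derivatives, $D$ lies in the field generated by the ten coefficients and the $m$ copies of $x_1,x_2,x_3,x_3',x_3''$. On the other hand, $F$ has transcendence degree $11+5m$ and is generated by $D$ and the rate constants. So the join is unidentifiable.

The five listed functions are algebraically independent over the rate constants and inputs, so the three equations generate all input-output equations. Hence the join is also unidentifiable in the coefficient-map sense of \citet[Definition~3.1]{GHMS}.
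\end{example}

Our problem is related to that of \emph{universal inputs}. \citet{Sussmann} showed that an analytic system has single inputs that distinguish all distinguishable states. \citet{SW} showed that some smooth input, but no analytic input, does this for all analytic systems at once. In our setting the input is prescribed by the upstream network, and the rate constants and initial states are generic.

\subsection{Joining by a one-way flow}
We now state the main result.

\begin{theorem}\label{thm:main}
Let $\M_1$ be a locally identifiable upstream model with observable flux.
\begin{enumerate}
\item The join via Scenario~1 of $\M_1$ with every locally identifiable downstream model is locally identifiable if and only if the flux is exciting.
\item The join via Scenario~2 of $\M_1$ with every locally identifiable downstream model is locally identifiable if and only if the flux is interruptible.
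\end{enumerate}
\end{theorem}

By Example~\ref{ex:const}, identifiability can therefore be lost even in Scenario~2, where no input is removed. The ``only if'' statements hold in the following stronger form, which is proved in the appendix.

\begin{proposition}\label{prop:nec}
Let $\M_1$ be any upstream model. If its flux is not exciting (respectively, not interruptible), then there is a globally identifiable downstream model whose join with $\M_1$ via Scenario~1 (respectively, Scenario~2) is unidentifiable.
\end{proposition}

For the ``if'' statements, we expand the downstream outputs in the $S_\ba(W)$. This is a version of the Chen--Fliess expansion \citep{Fliess}. For one experiment, let $R_0=\C[\gamma,\xi,v,v',\dots]$, and let $L$ be the derivation of $R_0$ given by the ODEs of $\Moff$. Put $\partial_j=\partial/\partial\xi_j$ for $1\le j\le k$, and put $\partial^{[a]}=\partial^a/a!$ for $a\in\N^k$. Let $L_a$ be the derivation of $R_0$ with $L_a\theta=\partial^{[a]}(L\theta)$ for every indeterminate $\theta$. For $h\in R_0$, define
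\[
c_\ba(h)=L_{a_r}\cdots L_{a_1}\partial^{[a_0]}h~,\qquad c(h)=\sum_\ba c_\ba(h)\,[\ba]~,
\]
where the sum is formal and may be infinite. Grade $R_0$ by
\begin{equation}\label{eq:grading}
\deg\xi_i=-1~,\qquad \deg\gamma_{y\to y'}=|y|~,\qquad \deg v_i^{(n)}=n~.
\end{equation}
This grading records that a mass-action network can be slowed down by rescaling its concentrations and rate constants. Dilations of this kind are familiar from nilpotent approximation in control theory \citep{Hermes}.

\begin{lemma}\label{lem:expand}
For $h,h_1,h_2\in R_0$, the following hold.
\begin{enumerate}
\item Both in the join and in $\Mon$, we have $h(t)=\sum_\ba c_\ba(h)S_\ba(W)$, where $W=\int w(t)$.
\item $c(h_1h_2)=c(h_1)c(h_2)$ and $c(Lh)=\Delta c(h)$.
\item If $h$ is homogeneous, then $c_\ba(h)$ is homogeneous of degree $\deg h+\|\ba\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $p\in R_0$, let $\widetilde p$ be the series obtained by substituting $\xi(t)-\sum_jW_j\mathbf e_j$ for $\xi$ and $v^{(n)}(t)$ for $v^{(n)}$. By Taylor's formula and \eqref{eq:down},
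\[
h(t)=\sum_aW^a\,\widetilde{\partial^{[a]}h}~,\qquad \widetilde p=p+\sum_a\int W^a\,\widetilde{L_ap}~.
\]
Iterating the second formula gives (1), since the remainder after $r$ steps is divisible by $t^r$.

The Leibniz rule for $\partial^{[a_0]}$ and for a composition of derivations gives the first formula in (2). It also gives $\partial^{[a]}Lh=\sum_{a_0+a_1=a}L_{a_1}\partial^{[a_0]}h$, and hence the second.

Every reaction rate $\gamma_{y\to y'}\xi^y$ and every $v_i$ has degree $0$. Hence $L$ and each $\partial_j$ raise degrees by $1$, and $L_a$ raises them by $1+|a|$. This proves (3).
\end{proof}

Let $K$ be the field of $\M_1$. Let $R$ be the polynomial ring over $K$ in the downstream indeterminates of all $m$ experiments, graded by \eqref{eq:grading} with $K$ in degree $0$. Its fraction field is the field of the join. A hidden variation $P$ of the join is nonzero on only finitely many indeterminates. After multiplying by a common denominator, we may therefore assume that $P(R)\subseteq R$. Then $P$ changes degrees by bounded amounts. Write $(\,\cdot\,)_d$ for the part of degree $d$.

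The next lemma is the key step. It breaks one infinite relation into finite ones.

\begin{lemma}\label{lem:key}
Let $\M_1$ be locally identifiable with observable flux, let $P$ be as above, and let $\xi_i$ be a downstream output in some experiment. For every $d$, the sum
\[
\rho_d~=~\sum_\ba\big(Pc_\ba(\xi_i)\big)_d\,[\ba]
\]
is finite and lies in $R\otimes_KI$, where $I$ is the ideal of identities of that experiment.
\end{lemma}

\begin{proof}
The polynomial $c_\ba(\xi_i)$ is homogeneous of degree $\|\ba\|-1$. So only words of bounded weight contribute to $\rho_d$, and the sum is finite. The elements $\alpha$ and $w_j^{(n)}$ are algebraic over the data field, so $P$ kills every $S_\ba(W)$. It also kills $\xi_i(t)$. Lemma~\ref{lem:expand}(1) now gives
\[
\sum_\ba Pc_\ba(\xi_i)\,S_\ba(W)~=~0\qquad\text{in }R[[t]]~.
\]
The coefficients of $S_\ba(W)$ lie in $K$. Taking the part of degree $d$ of every coefficient therefore gives $\rho_d(W)=0$.
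\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:nec}, only the ``if'' statements remain. Let $\M_2$ be locally identifiable, and let $P$ be a hidden variation of the join with $P(R)\subseteq R$. We know that $P\alpha=0$, and we must show that $P\gamma=0$.

\emph{Scenario~1.} Here $I=0$. By Lemma~\ref{lem:key}, $P$ vanishes on the field $E$ generated by the $v^{(n)}$ and the $c_\ba(\xi_i)$, for all downstream outputs and all experiments. By Lemma~\ref{lem:expand}(1), the data field of $\Mon$ lies in $E(w,w',\dots)$. In $\Mon$, the $w_j^{(n)}$ are indeterminates that occur neither in $E$ nor in $\gamma$. So $\gamma$ is algebraic over $E$, and $P\gamma=0$.

\emph{Scenario~2.} We construct a formal state at which the flux is switched off. Since $\int I\subseteq I$ and $\Delta\int$ is the identity, we have $I\subseteq\Delta I\subseteq\Delta^2I\subseteq\cdots$. Each $\Delta^nI$ is an ideal, by induction and the formula $f\,\Delta\rho=\Delta(f\rho)-(\Delta f)\rho$. As the flux is interruptible, their union is a proper ideal. So there are a field $K'\supseteq K$ and a $K$-algebra homomorphism $\chi:\A_K\to K'$ that kills every $\Delta^nI$. Choose such a $\chi$ for each experiment, with a common field $K'$.

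Let $\widehat R$ be the ring of formal sums of homogeneous elements of $K'\otimes_KR$, one for each degree, with degrees bounded below. It is a domain. By Lemma~\ref{lem:expand}, the formula
\[
\sigma(h)~=~\sum_\ba c_\ba(h)\,\chi([\ba])
\]
defines, for each experiment, a ring homomorphism $R_0\to\widehat R$ that fixes $\gamma$. These combine into one homomorphism $\sigma$ on the ring of complex polynomials in all downstream indeterminates. It is injective, because for homogeneous $h$ the difference $\sigma(h)-h$ has only terms of higher degree. So $\sigma$ extends to the field of $\Moff$.

Let $\widehat P$ be the $K'$-linear derivation that agrees with $P$ on the downstream indeterminates, applied termwise in $\widehat R$. For a downstream output $\xi_i$, Lemma~\ref{lem:expand}(2) gives
\[
\widehat P\,\sigma(L^n\xi_i)~=~\sum_\ba Pc_\ba(\xi_i)\,\chi(\Delta^n[\ba])~.
\]
The part of degree $d$ is $\chi(\Delta^n\rho_d)$, which is zero by Lemma~\ref{lem:key}. Also, $\sigma(v^{(n)})$ involves only inputs, so $\widehat P$ kills it. Thus $\widehat P$ vanishes on the image under $\sigma$ of the data field of $\Moff$. Since $\gamma=\sigma(\gamma)$ is algebraic over that image, $P\gamma=\widehat P\gamma=0$.
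\end{proof}

\begin{remark}
The proof uses only that $w$ is polynomial in $x$ and $\alpha$. So the theorem also covers connecting reactions such as $X_1+2X_2\to T_1$.
\end{remark}

Induction gives the counterpart of \citet[Corollary~3.18]{GHMS}.

\begin{corollary}
Let $\M_1,\dots,\M_p$ be locally identifiable. For $i=p-1,\dots,1$, join $\M_i$ to the join of the later models. Assume that each flux is observable, and that it is exciting or interruptible according as Scenario~1 or~2 is used. Then the resulting model is locally identifiable.
\end{corollary}

\subsection{Decomposing, and global identifiability}
\citet[Theorem~3.30]{GHMS} deduce identifiability of the downstream part from that of the join for monomolecular networks joined by one reaction, under further hypotheses. With Definition~\ref{def:iden}, no hypothesis is needed.

\begin{theorem}\label{thm:global}
Let $\M_1$ and $\M_2$ be joined via Scenario~1 or~2.
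\begin{enumerate}
\item If the join is locally (respectively, globally) identifiable, then so is $\Mon$.
\item If $\M_1$ and $\M_2$ are globally identifiable, and the flux is free and rationally observable, then the join is globally identifiable.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $E$ consist of the elements of the data field of $\Mon$ that do not involve $w$ or its derivatives. By Lemma~\ref{lem:probe}, $E$ is closed under $L$ and the $\partial_j$. In the join, the derivative of $q\in E$ is $Lq+\sum w_j\partial_jq$. Hence the compositum $KE$ is a differential field that contains the data of the join. The field $K$ is generated by indeterminates that occur neither in $E$ nor in $\gamma$. So if $\gamma$ lies in $KE$, or is algebraic over it, then the same holds for $E$. This proves (1).

The field $E$ contains the data field of $\Moff$. So in (2), $\Mon$ is globally identifiable in either scenario. The flux is differentially independent over $\C(\alpha)$, and different experiments are independent over $\C(\alpha)$. Hence substituting the flux for the inputs $w$ embeds the field of $\Mon$ in that of the join. This embedding fixes $\gamma$. It sends data to data, because $\alpha$, and therefore $w$, lies in the data field of $\M_1$.
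\end{proof}

In (2), ``free'' cannot be weakened to ``exciting''. So the global analogue of Theorem~\ref{thm:main} is false.

\begin{example}\label{ex:global}
Let $\M_1$ have all species as outputs, flux $w_j=\beta_jx_j$ for $j=1,2,3$, and ODEs
\[
x_j'=(\kappa_jx_4-\beta_j)x_j\quad(j=1,2)~,\qquad x_3'=u-\beta_3x_3~,\qquad x_4'=\kappa_3x_3~.
\]
It is globally identifiable, since $\kappa_j=(x_j'/x_j)'/x_4'$ for $j=1,2$ and the other constants can then be read off.

To see that the flux is exciting, take $\kappa_2=\beta_2=2$ and all other constants equal to $1$. Choose a differentially transcendental $V\in t\C[[t]]$ with $V'(0)\ne0$. For a suitable input there is a solution with $x_1=V'$, $x_2=V'^2/2$, and $x_4=1+V''/V'$. Along it,
\[
W_1=V~,\qquad W_2=\tint V'^2~,\qquad W_3=V''/V'+\text{constant}~.
\]
The element $V'^2$ is not a derivative in $\C(V,V',\dots)$. Taking traces shows that $W_2$ is transcendental over this field. Suppose that $\Phi'=Q(W)$ with $\Phi\in\C(W_2,V,V',\dots)$. Then $\Phi$ depends only on $V,V',W_2$, and
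\[
V''\Phi_{V'}+V'\Phi_V+V'^2\Phi_{W_2}~=~Q(W)~.
\]
So $Q(W)=Q_0+Q_1V''/V'$, with $Q_0,Q_1\in\C[V,W_2]$ and $\Phi_{V'}=Q_1/V'$. The residue at $V'=0$ gives $Q_1=0$. Then $\Phi$ does not involve $V'$, and so $Q_0=0$. Lemmas~\ref{lem:indep} and~\ref{lem:tests} apply.

Let $\M_2$ have output $\xi_5$ and ODEs
\[
\xi_j'=w_j+(b_j\xi_3+d_j\xi_4)\xi_j\quad(j=1,2)~,\qquad \xi_3'=w_3~,\qquad \xi_4'=v~,\qquad \xi_5'=\gamma\xi_1\xi_2~.
\]
Lemma~\ref{lem:probe} yields $\gamma,\xi_1,\xi_2$ and then the $b_j$ and $d_j$, so $\M_2$ is globally identifiable. In the join via Scenario~1, the ratio $\theta=w_2/w_1$ satisfies $\theta'/\theta=b\xi_3+e$, where $b=(\kappa_2-\kappa_1)\kappa_3/\beta_3$ and $e'=0$. Make the replacements
\[
(\xi_1,\xi_2)\mapsto(\xi_2/\theta,\ \theta\xi_1)~,\qquad
\begin{pmatrix}b_1&d_1\\ b_2&d_2\end{pmatrix}\mapsto\begin{pmatrix}b_2-b&d_2\\ b_1+b&d_1\end{pmatrix}.
\]
The new matrix is invertible, so constant shifts of $\xi_3$ and $\xi_4$ absorb the remaining terms $\mp e$. In every experiment we obtain a second solution with the same data, in which $d_1$ and $d_2$ are exchanged. The join is therefore not globally identifiable.
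\end{example}

\subsection{Monomolecular networks}
For a monomolecular upstream model, form the directed graph whose edges are its reactions $X_i\to X_l$ and the connecting reactions $X_i\to T_{\phi(i)}$. Call the targets \emph{linked} if this graph has $k$ vertex-disjoint paths from input species of $\M_1$ to the targets. The relation between such paths and ranks of transfer matrices is classical \citep{vdW}, and it has been used for identifiability of dynamical networks \citep{HGB}. The next result is the exact counterpart of \citet[Theorem~3.25]{GHMS} for Definition~\ref{def:iden}.

\begin{theorem}\label{thm:mono}
Let $\M_1$ be a monomolecular upstream model that is locally (respectively, globally) identifiable.
\begin{enumerate}
\item If the targets are linked, then the join via Scenario~1 with any model $\M_2$ is locally (respectively, globally) identifiable if and only if $\M_2$ is.
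\item If the targets are not linked, then the join via Scenario~1 with some globally identifiable monomolecular model is unidentifiable.
\item The join via Scenario~2 with any locally identifiable model (respectively, any globally identifiable monomolecular model) is locally (respectively, globally) identifiable.
\end{enumerate}
\end{theorem}

\begin{proof}
First we show that the flux is rationally observable. For $i\in\mathfrak I$, the species $X_i$ has a path to some output $X_o$ of $\M_1$, as otherwise $\beta_i$ would not occur in the data. The species with a path to $X_o$ obey the ODEs of a monomolecular network of their own. In a monomolecular network where all species have a path to $X_o$, every concentration is a linear combination of $x_o$, the inputs, and their derivatives, with coefficients rational in the rate constants \citep[Proposition~3.29]{GHMS}. This proves the claim.

The species with a path to a target satisfy a closed system $\bar x'=A\bar x+Bu$, with $w=C\bar x$. Put $p(s)=\det(s-A)$ and $H(s)=C(s-A)^{-1}B$. Then
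\begin{equation}\label{eq:transfer}
p(\ddt)\,w~=~(pH)(\ddt)\,u~.
\end{equation}
Each of these species has a path to an outflow of $\M_1$. Hence, for positive rate constants, all eigenvalues of $A$ have negative real part \citep{JS}. In particular, $p(0)\ne0$.

(1) Setting all rate constants off the $k$ paths to zero makes a $k\times k$ submatrix of $H$ diagonal and nonsingular. So $H$ has rank $k$. The right-hand sides of \eqref{eq:transfer} and their derivatives are then linearly independent linear forms in the $u_i^{(n)}$. Hence the flux is free. Now apply Lemma~\ref{lem:tests} and Theorems~\ref{thm:main} and~\ref{thm:global}.

(2) By Menger's theorem, some set $\Sigma$ of fewer than $k$ vertices meets every path from an input species to a target. The entries of $H=\sum_nCA^nB\,s^{-n-1}$ are weighted sums over walks, with loops allowed. Splitting each walk at its first visit to $\Sigma$ factors $H$ through a space of dimension $|\Sigma|$. So $H$ has rank less than $k$, and \eqref{eq:transfer} gives
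\begin{equation}\label{eq:linear}
\sum_jp_j(\ddt)\,w_j~=~0
\end{equation}
for some $p_j\in\C(\alpha)[s]$, not all zero. Now apply Lemma~\ref{lem:monotest} in the appendix.

(3) For the local claim, we show that the flux is interruptible. Suppose that $\rho\in I$ and $\Delta^n\rho=1$. Choose positive rate constants, an initial state, and inputs of the form (polynomial)$\cdot e^{-t}$ at which the coefficients of $\rho$ are defined. This is possible because finitely many derivatives of such inputs at $0$ can be prescribed. As $t\to\infty$, the flux and its derivatives decay exponentially, while each $S_\ba(W)$ grows at most polynomially. Applying \eqref{eq:Delta} $n$ times to $\rho(W)=0$ gives $0=1+o(1)$, a contradiction.

For the global claim, write the ODEs of $\M_2$ as $\xi'=A_2\xi+B_2v$. In the join, let $\mathsf d$ be the derivation of Lemma~\ref{lem:probe} that removes all upstream inputs. By the Cayley--Hamilton theorem, $p(\mathsf d)w=0$. So $\tilde\xi=p(\mathsf d)\xi$ and $\tilde v=p(\mathsf d)v$ satisfy $\mathsf d\tilde\xi=A_2\tilde\xi+B_2\tilde v$. Moreover, $\tilde\xi$ equals $p(A_2)\xi$ plus terms not involving $\xi$, and $p(A_2)$ is invertible, as one sees at $\gamma=0$. Therefore
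\[
\gamma\mapsto\gamma~,\qquad \xi\mapsto\tilde\xi~,\qquad v^{(n)}\mapsto\mathsf d^n\tilde v
\]
embeds the field of $\M_2$ in that of the join and turns $'$ into $\mathsf d$. It sends data to data, because the data field of the join contains $\alpha$ and is closed under $\mathsf d$. So that field contains $\gamma$.
\end{proof}

In Example~\ref{ex:five} there are two targets and one input, so the targets are not linked. Adding an input at $X_2$ makes the join globally identifiable.

\subsection{Beyond observable flux}
Observability cannot simply be dropped from Theorem~\ref{thm:main}, even for a free flux.

\begin{example}\label{ex:unobs}
Let $\M_1$ have output $x_4$, free flux $w=\beta x_3$, and ODEs
\[
x_1'=u_1~,\qquad x_2'=u_2~,\qquad x_3'=u_3+\kappa_1x_1-\beta x_3~,\qquad x_4'=\kappa_2x_2+\kappa_3x_3~.
\]
Lemma~\ref{lem:probe}, applied to $x_4'$ and $x_4''$, shows that it is globally identifiable. So is the downstream model $\xi_1'=w+\gamma\xi_2$, $\xi_2'=0$, with both species as outputs, in either scenario. In the join, add $\varepsilon\xi_2\,(\beta/\kappa_1,-\kappa_3/\kappa_2,1)$ to $(x_1,x_2,x_3)$ and subtract $\varepsilon\beta$ from $\gamma$. The data do not change, so the join is unidentifiable.
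\end{example}

A sufficient condition survives if we also count the identities that hold modulo hidden variations. Let $\mathcal B$ be the smallest $K$-subspace of $K[[t]]$ that contains $\delta W_j$, for every $j$ and every hidden variation $\delta$ of $\M_1$, and is closed under $\int$ and under multiplication by the $S_\ba(W)$. Put
\[
I^*~=~\{\rho\in\A_K\mid\rho(W)\in\mathcal B\}~.
\]
Under the hypotheses of Theorem~\ref{thm:main}, we have $\mathcal B=0$ and $I^*=I$.

\begin{proposition}\label{prop:unobs}
The ``if'' statements of Theorem~\ref{thm:main} hold for every locally identifiable upstream model, provided that $I$ is replaced by $I^*$ in Definition~\ref{def:exciting}.
\end{proposition}

\begin{proof}
The set $I^*$ is an ideal closed under $\int$, so it suffices to prove Lemma~\ref{lem:key} with $I^*$ in place of $I$. Expand the restriction of $P$ to $K$ in the monomial basis of $R$. This writes it as a finite $R$-linear combination of hidden variations $\delta$ of $\M_1$. By the Leibniz rule, $\delta S_\ba(W)\in\mathcal B$. Now apply $P$ to the expansion of $\xi_i(t)$ and take the part of degree $d$. Only finitely many of the new terms $c_\ba(\xi_i)\,PS_\ba(W)$ contribute, so $\rho_d(W)\in R\otimes_K\mathcal B$.
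\end{proof}

\begin{example}
Let $\M_1$ have outputs $x_4,x_5,x_7$, flux $w=\beta x_6$, and ODEs $x_i'=u_i$ for $i\le4$ and
\[
x_5'=\kappa_1x_4~,\qquad x_6'=u_6-\beta x_6+\kappa_2x_1x_5+\kappa_3x_2x_4~,\qquad x_7'=\kappa_4x_6+\kappa_5x_3x_5~.
\]
It is globally identifiable, by Lemma~\ref{lem:probe} applied to $x_7'$ and $x_7''$. The flux is not observable, since adding $\varepsilon(\beta/\kappa_2,\,\kappa_1/\kappa_3,\,-\kappa_4/\kappa_5,\,x_5)$ to $(x_1,x_2,x_3,x_6)$ preserves the data. By the equation for $x_7$, every $\delta W$ is a multiple of $V=\int x_5(t)$. So $\mathcal B$ lies in the span of those $S_\ba(W,V)$ in which $V$ occurs. The inputs $u_4$ and $u_6$ make $W$ and $V$ differentially independent, so $I^*=0$ by Lemma~\ref{lem:indep}. Hence every join of $\M_1$ with a locally identifiable model is locally identifiable.
\end{example}

\section{Discussion}\label{sec:discussion}

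An identifiable upstream network with observable flux can be attached to every downstream network without loss of local identifiability exactly when its flux is exciting (Scenario~1) or interruptible (Scenario~2). These are properties of the upstream network alone, so they can be checked once and reused. When they fail, a particular join may still be identifiable, but it must be analyzed directly.

Two problems remain open. For global identifiability of nonlinear networks, and for unobservable flux, we have sufficient conditions (Theorem~\ref{thm:global} and Proposition~\ref{prop:unobs}) and counterexamples to the simplest statements (Examples~\ref{ex:global} and~\ref{ex:unobs}), but no exact criteria. We also have no general procedure for checking Definition~\ref{def:exciting}.

\begin{question}
Is it decidable whether the flux of a given mass-action network is exciting, or whether it is interruptible?
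\end{question}

\appendix

\section{Proofs of Proposition~\ref{prop:nec} and Theorem~\ref{thm:mono}(2)}

We build a downstream network that computes nested integrals of its input. Let $U$ be a finite set of words, let $\bb\notin U$ be a word, and let $d$ bound the weights of all these words. The \emph{test model} has concentrations $\tau_1,\dots,\tau_k$ (the targets), $y_\emptyset$, $y_\ba$ for $\|\ba\|<d$, $\eta_\ba$ for $\ba\in U$, and $z$. For a word $\ba=(a_0,\dots,a_r)$ of weight at most $d$, put $\mu_\ba=\tau^{a_0}y_{(a_1,\dots,a_r)}$. The ODEs are
\begin{gather*}
\tau_j'=w_j-\ell_j\tau_j~,\qquad y_\emptyset'=0~,\qquad y_\ba'=\lambda_\ba\mu_\ba~,\qquad \eta_\ba'=v_\ba~,\\
z'=\gamma_\bb\mu_\bb+\sum_{\ba\in U}\gamma_\ba\eta_\ba\mu_\ba~.
\end{gather*}
All species except the $\eta_\ba$ are outputs. For Scenario~1, the $w_j$ are inputs and we put $\ell_j=0$. For Scenario~2, the $\ell_j$ are rate constants and $w=0$ before joining. Consider the condition
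\begin{equation}\label{eq:span}
\mu_\bb(t)~\in~\operatorname{span}_F\{\mu_\ba(t)\mid\ba\in U\}~.
\end{equation}

\begin{lemma}\label{lem:test}
If \eqref{eq:span} fails in the test model, then that model is globally identifiable. If \eqref{eq:span} holds in the join, then the join is unidentifiable.
\end{lemma}

\begin{proof}
In the test model, the $\ell_j$ and $\lambda_\ba$ can be read off from their ODEs. By Lemma~\ref{lem:probe}, $\gamma_\ba\mu_\ba=\partial z'/\partial\eta_\ba$ lies in $D$, and so $\gamma_\ba\in D$ for $\ba\in U$. By the same lemma, we may differentiate $z'$ with the inputs $v_\ba$ removed. Hence
\[
\gamma_\bb\,\mu_\bb^{(n)}+\sum_{\ba\in U}\gamma_\ba\eta_\ba\,\mu_\ba^{(n)}~\in~D\qquad\text{for all }n~.
\]
All $\mu_\ba^{(n)}$ and $\mu_\bb^{(n)}$ lie in $D$. If \eqref{eq:span} fails, then some $D$-linear combination of these expressions equals $\gamma_\bb$.

Now suppose that $\mu_\bb(t)=\sum_{\ba\in U}e_\ba\mu_\ba(t)$ in the join. Consider the derivation
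\[
\frac{\partial}{\partial\gamma_\bb}-\sum\frac{e_\ba}{\gamma_\ba}\,\frac{\partial}{\partial\eta_\ba}~,
\]
where the sum is over $\ba\in U$ and over all experiments, each with its own coefficients $e_\ba$. Since $\eta_\ba(t)=\eta_\ba+\int v_\ba(t)$, it kills $z(t)$. The other data do not involve $\gamma_\bb$ or the $\eta_\ba$. So it is a hidden variation that does not kill $\gamma_\bb$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nec}]
By induction on the length of $\ba$, the series $\mu_\ba(t)$ is a nonzero multiple of $S_\ba(\tau(t))$ plus a linear combination of the series $S_{\ba'}(\tau(t))$ for proper prefixes $\ba'$ of $\ba$. So if $U$ and $U\cup\{\bb\}$ are closed under taking prefixes, then \eqref{eq:span} is equivalent to
\begin{equation}\label{eq:span2}
S_\bb(\tau(t))~\in~\operatorname{span}_F\{S_\ba(\tau(t))\mid\ba\in U\}~.
\end{equation}
The series $\tau(t)$ does not depend on $U$ or $\bb$. In the join it satisfies $W_j=\tau_j(t)-\tau_j+\ell_j\int\tau_j(t)$. Put $\A=\A_{K(\ell,\tau)}$, and let $\psi$ be the algebra endomorphism of $\A$ that commutes with $\int$ and satisfies
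\[
\psi[\mathbf e_j]~=~[\mathbf e_j]-\tau_j+\ell_j\tint[\mathbf e_j]~.
\]
Then $(\psi\rho)(\tau(t))=\rho(W)=0$ in the join, for every $\rho\in I$.

\emph{Scenario~1.} Let $0\ne\rho\in I$. Here $\ell=0$, so $\psi$ is invertible and $\psi\rho\ne0$. Thus the $S_\ba(\tau(t))$ are linearly dependent in the join. Take a minimal finite, prefix-closed set of words on which they are dependent. Let $\bb$ be one of its longest words, and let $U$ consist of the others. By minimality, \eqref{eq:span2} holds in the join. Before joining, the $\tau_j$ are differentially independent, so \eqref{eq:span2} fails by Lemma~\ref{lem:indep}. Now apply Lemma~\ref{lem:test}.

\emph{Scenario~2.} Let $\rho\in I$ satisfy $\Delta^n\rho=1$. Then $n\ge1$. Let $\bb$ be the word consisting of $n+1$ zeros. Choose $d\ge n$ bounding the weights of the words in $\psi\rho$. Let $U$ consist of the words of weight at most $d$ that do not have $\bb$ as a prefix. Both $U$ and $U\cup\{\bb\}$ are prefix-closed.

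Let $\mathfrak m\subseteq\A$ be the ideal spanned by the words with $a_0\ne0$. Then $\Delta\mathfrak m\subseteq\mathfrak m$. The maps $\Delta\psi$ and $\psi\Delta$ agree on every element $\int f$, where both give $\psi f$. On $[\mathbf e_j]$ they differ by $\ell_j[\mathbf e_j]\in\mathfrak m$. These elements generate the algebra $\A$, and both maps obey the Leibniz rule along $\psi$. Hence $\Delta\psi\equiv\psi\Delta$ modulo $\mathfrak m$, and so
\[
\Delta^n\psi\rho~\equiv~1\pmod{\mathfrak m}~.
\]
Modulo $\mathfrak m$, the map $\Delta^n$ kills the words that do not have $\bb$ as a prefix, and it deletes $n$ zeros from the others. Therefore $\psi\rho$ is $[\bb]$ plus a combination of words in $U$. So \eqref{eq:span2} holds in the join.

It remains to show that \eqref{eq:span} fails before joining. Otherwise it would hold, with complex coefficients, for some positive values of the rate constants and initial concentrations. For such values each $\tau_j(t)$ decays exponentially, and each $y_\ba(t)$ grows at most polynomially. So $\mu_\ba(t)$ decays exponentially if $a_0\ne0$. Moreover, $\mu_{(0)}$ is constant and $\mu_{(0,\ba)}'=\lambda_\ba\mu_\ba$. It follows that $\mu_\ba(t)=O(t^{n-1})$ for all $\ba\in U$, whereas $\mu_\bb(t)$ is a polynomial of degree $n$. This is a contradiction. Now apply Lemma~\ref{lem:test}.
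\end{proof}

The last lemma completes the proof of Theorem~\ref{thm:mono}(2).

\begin{lemma}\label{lem:monotest}
If the flux satisfies a nontrivial relation \eqref{eq:linear}, then the join via Scenario~1 with some globally identifiable monomolecular model is unidentifiable.
\end{lemma}

\begin{proof}
Choose $n>1+\max_j\deg p_j$. Take the reactions $0\rightleftarrows T_j$, $T_j\to Y_i$, and $0\to Y_i\to Z$, for $j\le k$ and $i\le n$, with outputs $T_1,\dots,T_k,Z$. The ODEs are
\[
\tau_j'=w_j-\Big(\ell_j+\sum_ib_{ij}\Big)\tau_j~,\qquad y_i'=v_i+\sum_jb_{ij}\tau_j-\lambda_iy_i~,\qquad z'=\sum_i\lambda_iy_i~.
\]
We apply Lemma~\ref{lem:probe} repeatedly. First, $\lambda_i=\partial z'/\partial y_i\in D$. Put $q_r=\sum_i\lambda_i^ry_i$. Then $q_1=z'$ and
\[
q_{r+1}~=~\sum_i\lambda_i^rv_i+\sum_j\tau_j\,\frac{\partial q_r'}{\partial\tau_j}-q_r'~,
\]
so every $q_r$ with $r\ge1$ lies in $D$. Inverting a Vandermonde matrix gives $y_i\in D$. Then $b_{ij}=\partial y_i'/\partial\tau_j$ and $\ell_j$ lie in $D$, and the model is globally identifiable.

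In the join, \eqref{eq:linear} becomes $\sum_jQ_j(\ddt)\tau_j=0$, where the $Q_j$ have degree less than $n$ and are not all zero. Put $\pi(s)=\prod_i(s+\lambda_i)$, and define $e_{ij}$, not all zero, by
\[
\frac{Q_j(s)}{\pi(s)}~=~\sum_i\frac{\lambda_ie_{ij}}{s+\lambda_i}~.
\]
In each experiment, let $d_i$ be a series with $d_i'+\lambda_id_i=\sum_je_{ij}\tau_j(t)$. Then $\pi(\ddt)\sum_i\lambda_id_i=0$, so $\sum_i\lambda_id_i$ is a combination of the $e^{-\lambda_it}$. By changing the initial values $d_i(0)$, we may assume that it is zero. The replacements
\[
b_{ij}\mapsto b_{ij}+\varepsilon e_{ij}~,\qquad \ell_j\mapsto\ell_j-\varepsilon\sum_ie_{ij}~,\qquad y_i(t)\mapsto y_i(t)+\varepsilon d_i
\]
then give solutions with the same data for every $\varepsilon$. Hence the join is unidentifiable.
\end{proof}

\end{document}
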